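\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\def\Tr{\operatorname{Tr}}
\def\Var{\operatorname{Var}}
\def\cT{{\cal T}}
\def\cK{{\cal K}}
\def\cD{{\cal D}}
\def\cF{{\cal F}}
\def\step{\par\medskip\noindent}
\begin{document}
\title{Free energy and critical temperature\\ of deterministic spin models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study infinite-range Ising models whose couplings are built from a quantized hyperbolic map of the torus. For the model of Borsari, Degli Esposti, Graffi and Unguendoli we compute the free energy rigorously for all $T\geq 10/13$ and prove that the spins are disordered there. The glassy transition predicted at $T\sim0.8$ therefore does not occur. For a family of functions of the same coupling matrix we prove that there is a phase transition, and find its temperature exactly. Both results follow from a theorem on general delocalized couplings.
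\end{abstract}

Ising models with explicit, non-random couplings have long been expected to reproduce the thermodynamics of spin glasses \cite{MPR,PP}. Borsari, Degli Esposti, Graffi and Unguendoli \cite{BDGU} proposed to take the couplings from a chaotic system. For an integer $g\geq1$, the hyperbolic map $A=\left(\begin{smallmatrix}2g&1\\4g^2-1&2g\end{smallmatrix}\right)$ of the torus is quantized by the symmetric unitary $N\times N$ matrix
\[
V(A)_{jk}=C_NN^{-1/2}\exp[(2\pi i/N)(gj^2-jk+gk^2)],\qquad |C_N|=1 .
\]
Their model has couplings $J=J(A)={\rm Re}\,V(A)$ and pressure
\[
p_N(\beta)=N^{-1}\ln\sum_{\sigma\in\{\pm1\}^N}e^{\beta\la\sigma,J\sigma\ra/2},\qquad \beta=1/T .
\]
From the high temperature expansion they obtained $p_N\to\ln2+\beta^2/(8+4\beta^2)$. They then linearized the mean field equations and predicted that a staggered magnetization appears at the root of $\beta=1+2\beta^2/(2+\beta^2)^2$, which lies just below $5/4$.

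Most rigorous results on such models concern couplings with Haar distributed eigenvectors. In that case the formula of \cite{MPR,PP} was proved at high temperature in \cite{BS,FW}, and a variational formula for all temperatures is given in \cite{OA}. For deterministic matrices, universality is known for iterative algorithms and for individual diagrams \cite{DLS,WZF,GJKP}. The closest result to ours is due to Fan, Misiakiewicz, Wang and Wen \cite[Corollary 2.10]{FMWW}, who obtain the free energy of delocalized deterministic couplings for $\beta\|J\|<1/2$. This is the range of the log-Sobolev inequality of \cite{BB}, and a similar spectral condition is used for sparse couplings in \cite{MR}. For $J(A)$ it means $T>2$, far above the predicted transition.

We go past that transition. Say that a model is \emph{disordered} if for every $\eps>0$ there is $\kappa>0$ such that, for large $N$ and all $u\in\R^N$ with $|u|^2\leq N$, the Gibbs probability of $|\la\sigma,u\ra|\geq\eps N$ is at most $e^{-\kappa N}$. Every staggered magnetization then vanishes, and so does the overlap of two replicas. Our results are the following, for every $g\geq1$ and for $N\to\infty$ through all integers.

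\step (I) \emph{For $J=J(A)$ and $0<\beta\leq13/10$ the model is disordered, and $p_N(\beta)\to\ln2+G(\beta)$, where}
\begin{equation}\label{G}
G(\beta)=\frac12\Big[\sqrt{1+\beta^2}-1-\ln\frac{1+\sqrt{1+\beta^2}}2\Big].
\end{equation}
\emph{Every limit point of the functions $p_N$ fails to be analytic somewhere in $[13/10,4\sqrt3]$.}

\step (II) \emph{Let $J=-(\pi^{-1}\arccos J(A))^\gamma$ with $0<\gamma\leq1/4$. The critical temperature is exactly}
\[
T_c=1-\gamma .
\]
\emph{More precisely, for $T>T_c$ the model is disordered and $p_N$ converges to the analytic function}
\begin{equation}\label{pgamma}
\ln2+\frac12\Big[\beta z-1-\int_0^1\ln(\beta z+\beta t^\gamma)\,dt\Big],\qquad \int_0^1\frac{dt}{z+t^\gamma}=\beta,\quad z>0,
\end{equation}
\emph{while no limit point of the functions $p_N$ is analytic at $T_c$.}
\medskip

Both statements come from a general theorem. Write $\tr=N^{-1}\Tr$ and
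\[
|B|_4=\Big(N^{-1}\sum_{i,j}|B_{ij}|^4\Big)^{1/4}\leq\|B\| .
\]
A sequence of matrices of bounded norm is \emph{diffuse} if $|B|_4\to0$; its diagonal then tends to zero in mean square. Let $K$, which stands for $\beta J$, be any sequence of real symmetric matrices of bounded norm with the following properties. Its eigenvalue distribution converges to the law of a nonconstant variable $\lambda$, its largest eigenvalue converges to the top $\lambda_+$ of the support of $\lambda$, and $K^n-\E\lambda^n$ is diffuse for every $n$. Assume also that $\E(\lambda_+-\lambda)^{-1}>1$, the value $+\infty$ being allowed.

For $0<x\leq1$ the $R$-transform of $\lambda$ is defined by
\begin{equation}\label{R}
\E w=1,\qquad w=[1+x(R(x)-\lambda)]^{-1},\qquad R(x)+1/x>\lambda_+ .
\end{equation}
It satisfies $R(0)=\E\lambda$, $R<\lambda_+$ and $x^2R'(x)=a/(1+a)>0$, where $a=a(x)=\Var w$. For $c\leq\lambda_+$ put $\lambda_c=\min(\lambda,c)$ and $K_c=\min(K,c)$, and let $R_c$ be the $R$-transform of $\lambda_c$. It is nondecreasing and $1$-Lipschitz in $c$. Set $\xi(c)=0$ if $\E(c-\lambda)_+\leq1$. Otherwise let $\xi(c)$ be the unique solution in $(0,1)$ of
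\begin{equation}\label{xi}
R_c(\xi(c))=c-1 .
\end{equation}
The function $\xi$ is continuous. Finally put
\[
F(h)=\ln\sum_\sigma e^{\la\sigma,K\sigma\ra/2+\la h,\sigma\ra},\qquad f_0=\ln2+\frac12\int_0^1R(x)\,dx .
\]
We shall prove:

\step (a) \emph{If $xR'(x)<1$ on $(0,1]$, then $F(0)\geq Nf_0-o(N)$.}
\step (b) \emph{If $e^{-3c}\xi(c)$ is nondecreasing for $c\leq\lambda_+$, then uniformly in $h\in\R^N$}
\[
F(h)\leq Nf_0+\sum_i\psi(h_i)+o(N),
\]
\emph{where $0\leq\psi(t)\leq|t|$ and $\psi(t)=o(|t|)$ as $t\to0$.}
\medskip

When both hold, $F(0)/N\to f_0$ and the model is disordered. Indeed $\psi(t)\leq\eps|t|/2+C_\eps t^2$, so the probability of $\la\sigma,u\ra\geq\eps N$ is at most $\exp N[-\eps t/2+C_\eps t^2+o(1)]$ for every $t>0$.

Let us first deduce (I) and (II). Up to a phase, an entry of $V(A)^n$ is $N^{-n/2}$ times a Gauss sum in $n-1$ variables. Its quadratic form has a tridiagonal Hessian $H$, with $4g$ on the diagonal and $-1$ next to it, so that $\det H>0$. By differencing, the squared modulus of the sum is at most
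\[
N^{n-1}\#\{s\bmod N:\ Hs\equiv0\}\leq N^{n-1}\det H .
\]
Hence the entries of $V(A)^n$ are $O(N^{-1/2})$ for each $n\neq0$. Now $J(A)=(V+V^{-1})/2$ has norm at most $1$. It follows that the assumptions on the eigenvalues and the powers of $K$ hold in both models. In (I) we have $\lambda=\beta\cos\pi U$, and in (II) $\lambda=-\beta U^\gamma$, with $U$ uniform on $[0,1]$.

To check the hypothesis of (b) when $\lambda$ has no atoms, let $x=\xi(c)>0$ and $p=\P(\lambda>c)$. Let $w_c$ and $a_c$ be $w$ and $a$ computed for $\lambda_c$. Differentiating (\ref{xi}) gives
\[
\xi'/\xi=x\,[1+a_c-p(1-x)^{-2}]/a_c .
\]
Now $w_c\leq(1-x)^{-1}$, with equality when $\lambda\geq c$, and $w_c\geq w$ when $\lambda\leq c$. Therefore $(w_c-w)(w_c+w-2/(1-x))\leq0$, and averaging gives $a_c\leq a$. So it suffices to show that
\begin{equation}\label{crit}
(3-x)\frac{a(x)}x+\frac p{(1-x)^2}<1 .
\end{equation}
In doing so we may assume
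\begin{equation}\label{boot}
x\leq\xi(\lambda_+)e^{-3(\lambda_+-c)},
\end{equation}
since this would hold at the largest $c$ for which (\ref{crit}) failed.

In case (I), $\E(\lambda_+-\lambda)^{-1}=\infty$ and
\[
xR(x)=a(x)=\sqrt{1+\beta^2x^2}-1\leq\beta^2x^2/2 .
\]
Integration gives (\ref{G}). Moreover $xR'(x)\leq\beta(\frac{1+\sqrt5}2)^{-5/2}$, so (a) applies for $\beta\leq3.3$. If $\beta\leq1$ then $\xi=0$ and (b) applies too. Let $1<\beta\leq1.3$, so that $\xi(\beta)=2(\beta-1)/(2\beta-1)\leq3/8$. Since $\E(\beta/2-\lambda)_+\leq2\beta/3<1$, we have $c>\beta/2$ and $p<1/3$. Then $\beta-c\geq1-\cos\pi p\geq9p^2/2$, and (\ref{boot}) yields $p^2\leq\frac2{27}\ln\frac3{8x}$. Inequality (\ref{crit}) follows if
\[
p<\Pi(x):=(1-x)^2[1-0.845\,x(3-x)] .
\]
The function $\Pi$ is positive, decreasing and convex on $[0,3/8]$. For $x\leq1/5$ we have $\Pi>0.337>p$. For $1/5\leq x\leq3/8$ put $t=3/8-x$. Convexity gives $\ln\frac3{8x}\leq3.6\,t$, hence $p^2\leq0.267\,t$. The tangent at $x=1/3$ gives $\Pi>0.06+1.2\,t$, hence $\Pi^2>0.288\,t$. This proves (\ref{crit}).

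The entropy $\ln2+G-\beta G'=\ln2-\frac12\ln\frac{1+\sqrt{1+\beta^2}}2$ is negative for $\beta>4\sqrt3$. A limit point of $p_N$ cannot agree with $\ln 2+G$ on an interval of such $\beta$, which completes the proof of (I).

In case (II) write $Y=\beta U^\gamma$. The condition $\E Y^{-1}>1$ is precisely $T>1-\gamma$, and it implies $\beta<4/3$. As a function of $Y$, $w$ decreases and $Yw$ increases, so $Yw\leq\beta$. The identity
\[
w(Y)-w(Y')=x\,(1/Y-1/Y')\,Yw(Y)\,Y'w(Y')
\]
then gives
\[
a(x)\leq x^2\beta^4\Var(1/Y)=\frac{x^2\beta^2\gamma^2}{(1-2\gamma)(1-\gamma)^2}\leq\frac{32}{81}x^2 ,
\]
so (a) applies. If $\xi(c)>0$, then $t=-c$ satisfies $0\leq t<\beta-1<1/3$. Thus $p\leq t^4$, and $1-x\geq1-e^{-3t}\geq t$ by (\ref{boot}). The left side of (\ref{crit}) is at most $64/81+1/9<1$. Hence (b) applies, and $f_0$ equals (\ref{pgamma}).

The derivative of (\ref{pgamma}) is $(z-1/\beta)/2$. If it continued analytically through $1/T_c$, so would $z(\beta)$, with $z=0$ and $z'=-1/\E U^{-2\gamma}\neq0$ at that point. The inverse function $\int_0^1(z+t^\gamma)^{-1}dt$ would then be analytic near $z=0$ and real on the real axis. By Stieltjes inversion $U^\gamma$ would have no mass near $0$, which is false. This proves (II).

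\medskip
We turn to (a) and (b). Changing $K$ by $o(1)$ in norm, we assume $K\leq\lambda_+$. Vectors are identified with diagonal matrices, and functions act on them entrywise. A matrix $\phi(K)-\E\phi(\lambda)$, with $\phi$ continuous, is called \emph{centered}; it is diffuse by polynomial approximation. A sequence of finite sets with $e^{o(N)}$ elements is called \emph{thin}. Countably many thin families can be merged into one, which contains each of them for large $N$: take the union of the first $j_N$, with $j_N\to\infty$ slowly.

Random diagonal matrices are known to be asymptotically free from matrices built on the Fourier transform \cite{AF}. We need a version in which the diagonal matrix may depend on $K$ in an arbitrary way. It is a regularity lemma in the spirit of \cite{FK}.

\step (c) \emph{There is a thin family $\cT\subset[-1,1]^N$, containing $(1,\dots,1)$, with the following property. Call a sequence of vectors $X$ with bounded entries} neutral \emph{if $\max_{S\in\cT}|\la X,S\ra|=o(N)$. Then every product $L_0X_1L_1\cdots X_nL_n$ of centered matrices $L_j$ and neutral vectors $X_j$ is diffuse.}
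\medskip

By polynomial approximation and merging, we may let the $L_j$ range over a fixed finite set. It suffices to construct a family $\cT_n$ that works for products containing at most $n$ vectors from $[-1,1]^N$. Start with $\cT_0=\{(1,\dots,1)\}$. Given $\cT_{n-1}$, choose integers $\ell\to\infty$ with $\ell^4\ln(2|\cT_{n-1}|)=o(N)$, and let
\[
\cD=\{X\in[-1,1]^N:\ |\la X,S\ra|\leq N/\ell\ \mbox{ for all }S\in\cT_{n-1}\}.
\]
Products with fewer than $n$ vectors from $\cD$ are diffuse, uniformly in these vectors. We obtain $\cT_n$ by enlarging $\cT_{n-1}$.

\step 1. We first reduce to vectors in $\cD$, by the duality argument used for dense model theorems \cite{Go}. Let $\bar S$ be $S$ with its entries truncated to $[-1,1]$. By the minimax theorem,
\[
\min_{X'\in[-1,1]^N}\Big\{|X-X'|_1+\ell\max_{S\in\cT_{n-1}}|\la X',S\ra|\Big\}\leq\max_{S\in\ell\,{\rm conv}(\pm\cT_{n-1})}\la X,\bar S\ra\leq N .
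\]
Here, against a given $S$, we chose $X_i'=X_i$ if $|S_i|\leq1$ and $X_i'=-{\rm sgn}\,S_i$ otherwise. The minimizer therefore lies in $\cD$. By Maurey's sampling argument \cite{Pi}, each such $S$ is within $\sqrt N/\ell$ of $\ell$ times an average of $\ell^4$ elements of $\pm\cT_{n-1}$. Put the truncations of all these approximants in $\cT_n$. A vector neutral for $\cT_n$ is then within $o(N)$, in $\ell^1$, of a vector of $\cD$, which is again neutral. This replacement changes a product by $o(\sqrt N)$ in Hilbert--Schmidt norm, hence by $o(1)$ in $|\cdot|_4$.

\step 2. Let $j\leq n$ and $X_1,\dots,X_j\in\cD$, and let the last factor $L_j$ be an \emph{arbitrary} matrix of bounded norm. We claim that the products $W(X)=L_0X_1\cdots X_jL_j$ can be covered by $e^{o(N)}$ balls of radius $o(1)$ in $|\cdot|_4$, uniformly in $L_j$.

Fix a small $\eta>0$. Independently replace each entry $t$ of each vector by ${\rm sgn}(t)/\eta$ with probability $\eta|t|$, and by $0$ otherwise. Call the result $\tilde X$. Then $W(\tilde X)-W(X)$ is a sum of terms $B=B_0\zeta_1B_1\cdots\zeta_rB_r$ with $r\geq1$. The vectors $\zeta_l$ have independent bounded entries of mean zero, and $B_0$ is a product with fewer than $n$ vectors which does not contain $L_j$. Let $B^{\circ l}$ denote the entrywise power, so that $\|B^{\circ l}\|\leq\|B\|^l$. Applying Khinchin's inequality $r$ times,
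\[
\E B_{ik}^4\leq C_\eta\,[(B_0^{\circ2}B_1^{\circ2}\cdots B_r^{\circ2})_{ik}]^2,\qquad\mbox{whence}\qquad \E|B|_4^4\leq C'_\eta|B_0|_4^4\to0 .
\]
So some $\tilde X$ with at most $3n\eta N$ nonzero entries has $|W(\tilde X)-W(X)|_4=o(1)$. There are only $\exp O(N\eta\ln(1/\eta))$ such $\tilde X$. Letting $\eta\to0$ slowly proves the claim. The centers of the balls can be taken among the products themselves.

\step 3. Let $W=L_0X_1\cdots X_nL_n$, let $W'$ be the center of its ball, and put $M=(W')^{\circ3}$. By H\"older's inequality,
\[
|W|_4^4=\tr(M^{\sf T}W)+o(1)=N^{-1}\la X_1,{\rm diag}(L_1X_2\cdots X_nL_nM^{\sf T}L_0)\ra+o(1).
\]
The matrices $M$ form a thin family of bounded norm. By step 2, applied with last factor $L_nM^{\sf T}L_0$, the diagonals above lie within $o(\sqrt N)$ of a thin family of vectors with bounded entries. Put these vectors, rescaled, in $\cT_n$. Then $|W|_4\to0$ when $X_1$ is neutral, and (c) is proved.

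\medskip
We use (c) through a factorization familiar in free probability \cite{Ha}. Let $0<x\leq1$ and $b=R_c(x)$. Define $L$ by $1+L=[1+x(b-K_c)]^{-1}$; it is centered by (\ref{R}). For any vector $u=x(1+X)$,
\begin{equation}\label{fact}
1+(b-K_c)u=(1+L)^{-1}(1-LX).
\end{equation}

\step (d) \emph{Suppose that $\lambda_c$ is nonconstant, that $u-x$ is neutral, and that the entries of $u$ stay in a compact subset of $(0,1/(c-b))$. Let $\tilde\Gamma=(u^{-1}+b-K_c)^{-1}$. Then $\tilde\Gamma-u$ is diffuse, and for continuous $\phi$}
\[
\tr\,\phi(K)\tilde\Gamma\to\E\,\frac{\phi(\lambda)}{b+1/x-\lambda_c}.
\]

To see this, replace $X$ by $tX$. Since $x<1/(c-b)$, the matrix $\tilde\Gamma(t)$ is uniformly bounded for $t\in[0,1]$, hence on a fixed complex neighbourhood of this interval. By (\ref{fact}), near $t=0$,
\[
\tilde\Gamma(t)=x(1+tX)\sum_{j\geq0}t^j(LX)^j(1+L).
\]
By (c), every Taylor coefficient of $\tilde\Gamma(t)-x(1+tX)$ is diffuse. Every Taylor coefficient of positive order of $\tr\phi(K)\tilde\Gamma(t)$ is a finite sum of terms $\tr[\phi_1(K)XLX\cdots X]$. These tend to zero, as one sees by splitting $\phi_1(K)$ into a constant and a centered matrix. Vitali's theorem carries both conclusions to $t=1$; for the first one we apply it to a linear functional attaining the norm $|\tilde\Gamma-u|_4$. This proves (d).

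\medskip
We can now prove (a). We use a bound of Bou\'e--Dupuis type \cite{BD}, with a martingale of magnetizations driven by the linear response matrix. Related martingales were used for Gaussian couplings in \cite{EMS,JSS}.

Let $s(m)$ be the entropy of a spin of mean $m$, so that $s''=-1/(1-m^2)$. Consider the scalar diffusion $d{\sf m}={\sf v}\,dB$, with ${\sf v}=1-{\sf m}^2$ and ${\sf m}(0)=0$, and put $x(t)=\E{\sf v}$. By It\^o's formula $\dot x=-\E{\sf v}^2\in[-x,-x^2]$ and $\frac d{dt}\E s({\sf m})=-x/2$. Hence $x$ decreases to $0$ and $\int_0^\infty x\,dt=2\ln2$. At time $t$ set
\[
b=R(x),\qquad \alpha=\Var({\sf v})/x^2,\qquad \varrho=1-R'(x)\E{\sf v}^2=\frac{1-a\alpha}{1+a}.
\]
The hypothesis gives $\varrho>0$, that is $a\alpha<1$.

Fix a final time $t_1$ and an integer $n$. For $m\in[-1,1]^N$ let $v=1-m^2=x(1+X)$. Take $L$ as in (\ref{fact}) with $c=\lambda_+$, and put
\[
P=\sum_{j<n}(LX)^j(1+L).
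\]
Shorten to unit length the rows of $\sqrt\varrho\,P$ that are longer, and append a diagonal block that brings the other rows to unit length. This gives an $N\times2N$ matrix $M(t,m)$, continuous in $(t,m)$, whose norm is bounded uniformly in $N$. Let $m(t)$ be a weak solution of $dm=vM\,dB$, $m(0)=0$, where $B$ is now a $2N$-dimensional Brownian motion.

Each coordinate $m_i$ has the law of ${\sf m}$. For a polynomial $\phi$ and $S\in\cT$, It\^o's formula and the backward equation of ${\sf m}$ express $\la S,\phi(m(t))-\E\phi({\sf m}(t))\ra$ as a stochastic integral with quadratic variation $O(N)$. By the exponential martingale inequality and a union bound over $\cT$, the vectors $X$ and $X^2-\alpha$ are neutral in probability. Also $L^2-a$ is centered.

The matrix $P$ is the sum of the words $1,L,LX,LXL,\dots$ In a product $W_1W_2^{\sf T}$ of two such words, split a middle factor $L^2$ or $X^2$ into its mean and a centered or neutral part, and repeat. By (c), only the terms with $W_1=W_2$ have a part which is not diffuse. So, in probability,
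\[
P-1\ \mbox{ and }\ \varrho PP^{\sf T}-1+(a\alpha)^n\ \mbox{ are diffuse},\qquad \tr\,(LX)^n(XL)^n\to(a\alpha)^n .
\]
Write $\simeq$ for equality up to errors that vanish in the mean, in the norm $(\tr B^{\sf T}B)^{1/2}$, as $N\to\infty$ and then $n\to\infty$. We obtain $M\simeq(\sqrt\varrho P,0)$ and, by (\ref{fact}), $KvP\simeq P+bvP-1$.

Let $dh=\varrho\,m\,dt+\sqrt\varrho\,dB'$ with $h(0)=0$, where $B'$ consists of the first $N$ components of $B$. At time $t_1$, in the same limit,
\[
N^{-1}\E\la m,Km\ra\to\int_0^{t_1}(x+b\,\E{\sf v}^2-\varrho x)\,dt,\qquad N^{-1}\E\la m,h\ra\to\int_0^{t_1}\varrho\,dt .
\]
Since $\partial_i^2F=1-(\partial_iF)^2$, the drift of $F(h)$ is at most $\varrho(N+|m|^2)/2$, whose mean is $N\varrho(2-x)/2$. On the other hand, the Gibbs variational principle with a product measure gives $F(h)\geq\la m,Km\ra/2+\la m,h\ra-\|K\|\sum_iv_i$. Therefore
\[
\liminf N^{-1}F(0)\geq\frac12\int_0^{t_1}(x-R(x)\dot x)\,dt-Cx(t_1).
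\]
The right side tends to $f_0$ as $t_1\to\infty$, which proves (a).

\medskip
It remains to prove (b). For Gaussian couplings an upper bound by the mean field functional was proved in \cite{Be}, but here there is no disorder to average over. We use instead a maximum principle on the space of probability measures, in which the spectral cutoff $c$ plays the role of time. The trial functional has a site-dependent Onsager coefficient $k_i$, and is concave in the magnetization when $k$ is fixed.

\step 1. \emph{The one-spin functions.} Let $c_1$ be the largest $c\leq\lambda_+$ with $\xi(c)=0$. From now on $c\in[c_1,\lambda_+]$, where $\xi$ is strictly increasing. With $\tau(x)=\max\{c\leq\lambda_+:\xi(c)\leq x\}$ define
\[
k_c(x)=R_{\min(c,\tau(x))}(x)\quad(0\leq x\leq1),\qquad k_c(x)=k_c(1)+x-1\quad(x>1).
\]
This function is continuous, strictly increasing in $x$ and nondecreasing in $c$. It equals $R_c(x)\geq c-1$ on $[\xi(c),1]$. The value $k_-=k_c(0)$ does not depend on $c$. Put $k_+=R(1)$, and let $x_c(k)$ be the inverse of $k_c$, extended by $0$ below $k_-$. Then $x_c(k)=\xi(k+1)$ for $k\leq c-1$. Set
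\[
\omega(c)=\P(\lambda>c)\frac{\xi(c)}{1-\xi(c)},\qquad \Omega_c(x)=\frac12\int_0^xk_c+\frac12\int_{c_1}^c\omega .
\]
For $z=R_c(x)+1/x$ and almost every $c$, differentiating $\E(z-\lambda_c)^{-1}=x$ gives $\partial_cR_c=\P(\lambda>c)\,\partial_x(z-c)^{-1}$. Thus $\int_0^{\xi(c)}\partial_cR_c\,dx=\omega(c)$, and by Fubini's theorem
\begin{equation}\label{end}
\ln2+\Omega_{\lambda_+}(1)=f_0 .
\end{equation}

Let $\nu(y)=1-q$, where $\sqrt q$ is the largest solution of $m=\tanh ym$. Thus $\nu=1$ for $y\leq1$. For $y>1$ we have $y=\sum_{j\geq0}q^j/(2j+1)$, so that $y\leq1/\nu$ and $dy/dq>1/(3\nu)$. Hence $e^{3y}\nu(y)$ is strictly increasing. Together with the hypothesis of (b), this gives
\begin{equation}\label{low}
x_c(k)\leq\xi(c)\,\nu(c-k)\qquad(k\leq c-1).
\end{equation}
If $b=R_c(x)$ with $x>0$ and $\xi(c)\leq x\leq1$, we also have
\begin{equation}\label{high}
x_c(k)\leq(1-b+k)\,x\qquad(c-1\leq k\leq b).
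\end{equation}
Indeed, let $k<b$ and call $x'$ the right side. Since $\lambda_c\leq k+1$, we have $0<1+x'(k-\lambda_c)\leq1+x(b-\lambda_c)$. By (\ref{R}) it follows that $R_c(x')\geq k$, which is (\ref{high}).

Now define
\[
\chi_c(m,k)=\max_{|m|\leq n\leq1}\Big\{s(n)+\frac c2n^2+\frac k2(1-n^2)\Big\}+\min_{x\geq0}\Big\{\Omega_c(x)-\frac k2x\Big\}.
\]
The maximum is attained at $1-n^2=\hat v:=\min(1-m^2,\nu(c-k))$. Put $r=c-k$ if $k\geq c-1$, and $r=1/\nu(c-k)$ otherwise. The function $\chi_c$ is $C^1$ in $m$, the difference $\partial_m\chi_c-s'(m)$ is bounded for $k\in[k_-,k_+]$, and
\begin{equation}\label{chi}
-\partial_m^2\chi_c\geq d:=1/\hat v-r\geq0,\qquad 2\,\partial_k\chi_c=\hat v-x_c(k).
\end{equation}
In particular, truncating $k$ to $[k_-,k_+]$ does not decrease $\chi_c$.

For any law of $m$, the equation
\begin{equation}\label{self}
\E\hat v=x_c(k)
\end{equation}
has at most one solution $k\geq k_-$. If $|m|=1$ almost surely, the solution is $k_-$. Otherwise $k>k_-$, and the ratio $\E\hat v/x_c(k)$ is strictly decreasing. For $k\leq c-1$ this is because $e^{-3k}\E\hat v$ strictly decreases and $e^{-3k}\xi(k+1)$ does not decrease. For $k\geq c-1$ it is because $\hat v$ does not depend on $k$.

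\step 2. \emph{An extremal measure.} Fix $\eps>0$. For vectors $m\in[-1,1]^N$ and $k\in[k_-,k_+]^N$ put
\begin{align*}
\Phi_{c,k}(m)&=-\frac12\la m,(c-K_c)m\ra-\eps|m|^2+\sum_i\chi_c(m_i,k_i),\\
\Gamma_{c,k}(m)&=(d+\eps+c-K_c)^{-1},
\end{align*}
where $d$ is the vector given by (\ref{chi}). The function $\Phi_{c,k}$ is concave. By the definition of $\chi_c$, for $c'<c$,
\begin{equation}\label{time}
\Phi_{c,k}(m)-\Phi_{c',k}(m)\geq\frac12\la m,(K_c-K_{c'})m\ra+\frac N2\int_{c'}^c\omega .
\end{equation}
The scalar $(d+\eps)^{-1}$ is uniformly continuous in $(c,k,m)$, and $\Gamma(d+\eps)=1-\Gamma(c-K_c)$ is bounded. So, by the resolvent identity, $\Gamma$ is continuous in the normalized trace norm with respect to $c$, $k/\sqrt N$ and $m/\sqrt N$, uniformly in $N$.

For a law $\mu$ on $\{\pm1\}^N$, let $\cF_c(\mu)$ be its entropy plus $\E_\mu\la\sigma,K_c\sigma\ra/2$. For a nonempty thin family $\cK\subset[k_-,k_+]^N$ let
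\[
\Psi_c(\mu,\cK)=\max\ \E\,\Phi_{c,k}(\E[\sigma|k]),
\]
the maximum being over all joint laws of $\sigma\sim\mu$ and a random $k\in\cK$. This function is continuous in $\mu$, and concave by Jensen's inequality. Define
\[
\Delta(\cK)=\limsup_N\ \max_{c,\mu}\Big\{N^{-1}[\cF_c(\mu)-\Psi_c(\mu,\cK)]-\eps(c-c_1)\Big\}.
\]
This quantity is bounded and does not increase when $\cK$ is enlarged. By merging a minimizing sequence we find a thin $\cK$ at which it attains its infimum $\Delta$. Our aim is to show that
\begin{equation}\label{aim}
\Delta\leq\eps .
\end{equation}

Let $\cK^+$ consist of $\cK$ and of the truncations to $[k_-,k_+]$ of the vectors $\phi(k,k',S)$. Here $k,k'\in\cK$, $S\in\cT$, and $\phi$ is one of the first $N$ polynomials in an enumeration of those with rational coefficients. This family is thin, so $\Delta(\cK^+)=\Delta$. We work along a subsequence which realizes $\Delta(\cK^+)$.

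Let $\eta_N=[(1+\ln|\cK|)/N]^{1/2}$. Choose $c$, and a law $\mu$ of full support, within $1$ of the maximum of
\[
\cF_c(\mu)-\Psi_c(\mu,\cK^+)-\eps N(c-c_1)+\eta_N|\E_\mu\sigma|^2 .
\]
Call $m$ and $\Sigma$ the mean and covariance of $\mu$, and put $v=1-m^2$. Condition $\mu$ on any $\cK$-valued variable $k'$. On average this lowers $\cF_c$ by at most $\ln|\cK|$ and does not raise $\Psi_c$. By maximality,
\begin{equation}\label{pure}
\E\,|\E[\sigma|k']-m|^2\leq\eta_NN .
\end{equation}
Passing to a further subsequence, we may replace $c$ by its limit at the cost of $o(N)$. With $\Phi^+=\max_{k\in\cK^+}\Phi_{c,k}(m)$ we then have
\begin{equation}\label{extremal}
\cF_c(\mu)\geq\Phi^++N[\Delta+\eps(c-c_1)-o(1)].
\end{equation}

\step 3. \emph{A Gaussian observation.} Write $o_\delta(1)$ for a quantity that vanishes when $N\to\infty$ and then $\delta\to0$. Let $Q$ be a matrix with $0\leq Q\leq\delta\leq\eps/2$, and let $\max(c_1,c-\delta)\leq c'\leq c$. We claim that for some $k'\in\cK$
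\begin{equation}\label{stepineq}
\cF_{c'}(\mu)+\tfrac12\Tr Q\Sigma\leq\Phi_{c',k'}(m)+\tfrac12\Tr Q\Gamma_{c,k'}(m)+N[\Delta+\eps(c'-c_1)+\delta\,o_\delta(1)].
\end{equation}

We perform one step of stochastic localization \cite{El,EM}. Observe $y=Q^{1/2}\sigma+Z$, where $Z$ is a standard Gaussian vector. The mutual information between $\sigma$ and $y$ is at most $\frac12\Tr Q\Sigma$. Apply the definition of $\Delta(\cK)$ to the law of $\sigma$ given $y$. This yields a random $k'\in\cK$ such that, with $m'=\E[\sigma|y,k']$,
\[
\cF_{c'}(\mu)+\tfrac12\Tr Q\Sigma\leq\E\,\Phi_{c',k'}(m')+\Tr Q\Sigma+N[\Delta+\eps(c'-c_1)+o(1)].
\]
Substituting $Z=y-Q^{1/2}\sigma$ and conditioning on $(y,k')$, one finds
\[
\Tr Q\Sigma=\E\la Q^{1/2}Z,m'-m\ra+\E\la m'-m,Q(m'-m)\ra .
\]
Let $D_{k'}$ be the convex function with Hessian $\Gamma_{c',k'}^{-1}$ that vanishes at $m$ together with its gradient. By (\ref{chi}) and $2\delta\leq\eps$,
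\[
\Phi_{c',k'}(m')+\delta|m'-m|^2\leq\Phi_{c',k'}(m)+\la\nabla\Phi_{c',k'}(m),m'-m\ra-D_{k'}(m').
\]
The gradient is a deterministic vector plus a function of $k'$ with bounded entries. Since $\E m'=m$, (\ref{pure}) shows that the linear term has mean $o(N)$.

We are left with $\E\,\Theta_{k'}(Q^{1/2}Z)$, where
\[
\Theta_{k'}(h)=\max_n\{\la h,n-m\ra-D_{k'}(n)\}.
\]
These functions are $2\sqrt N$-Lipschitz and $\cK$ is thin. By Gaussian concentration we may replace each of them by its mean over $Z$, with an error $o(N)$. The maximizer $n$ is interior, $|n-m|\leq|h|/\eps$, and $\nabla^2\Theta_{k'}(h)=\Gamma_{c',k'}(n)$. For fixed $k'$, the heat equation and the continuity of $\Gamma$ thus give
\[
\E\,\Theta_{k'}(Q^{1/2}Z)=\frac12\int_0^1\E\Tr Q\,\nabla^2\Theta_{k'}(\sqrt t\,Q^{1/2}Z)\,dt=\frac12\Tr Q\Gamma_{c,k'}(m)+N\delta\,o_\delta(1),
\]
uniformly in $k'$. Taking the best value of $k'$ proves (\ref{stepineq}).

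\step 4. \emph{The optimal coefficients.} Call a sequence $k\in\cK$ \emph{optimal} if $\Phi_{c,k}(m)\geq\Phi^+-o(N)$. Such a sequence exists, by (\ref{extremal}) and by (\ref{stepineq}) with $Q=0$ and $c'=c$. Let $k$ be optimal, $k'\in\cK$ arbitrary and $\phi$ continuous. For $S\in\cT$ and $t>0$, the truncation of $k\pm t\phi(k,k')S$ is uniformly within $o(1)$ of an element of $\cK^+$. It therefore cannot increase $\Phi$ by more than $o(N)$. Letting $t\to0$ and using (\ref{chi}), we find that
\begin{equation}\label{neutral}
\phi(k,k')\,(\hat v-x_c(k))\quad\mbox{is neutral.}
\end{equation}
In particular its average over the sites tends to zero.

Suppose that $k'$ is optimal too, and take any limit of the empirical law of $(m_i,k_i,k_i')$. Conditionally on the last two variables, each of them solves (\ref{self}), so they coincide. Hence $|k-k'|^2=o(N)$.

Fix an optimal $k$ and write $\Gamma=\Gamma_{c,k}(m)$. By a diagonal argument, any $k'\in\cK$ with $\Phi_{c,k'}(m)\geq\Phi^+-O(\delta)N$ satisfies $|k-k'|^2=N\,o_\delta(1)$. By (\ref{time}) and (\ref{extremal}) this applies to the $k'$ in (\ref{stepineq}), so we may replace $\Gamma_{c,k'}(m)$ by $\Gamma$ there.

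We now make two choices in (\ref{stepineq}), and compare with (\ref{extremal}) using $\Phi_{c,k'}(m)\leq\Phi^+$. Taking $c'=c$, and $Q$ equal to $\delta$ times the indicator of a set of sites $I$, gives
\begin{equation}\label{ell}
\sum_{i\in I}v_i\leq\sum_{i\in I}\Gamma_{ii}+o(N).
\end{equation}
If $c>c_1$, take $c'=c-\delta$ and $Q=K_c-K_{c'}$. The left side of (\ref{stepineq}) is then $\cF_c(\mu)-\la m,Qm\ra/2$, and (\ref{time}) gives
\begin{equation}\label{par}
2\eps\delta+\int_{c-\delta}^c\omega\leq\tr\,(K_c-K_{c-\delta})\Gamma+\delta\,o_\delta(1).
\end{equation}

\step 5. \emph{Comparison with a homogeneous resolvent.} Along a subsequence, the empirical law of $(v_i,k_i)$ converges to the law of a pair $({\sf v},{\sf k})$. By (\ref{neutral}),
\begin{equation}\label{profile}
x_c({\sf k})=\E[\min({\sf v},\nu(c-{\sf k}))\,|\,{\sf k}]\leq1 .
\end{equation}
Let $x$ be the larger of $\xi(c)$ and the essential supremum of $x_c({\sf k})$, and put $b=R_c(x)$. We show that $x=0$.

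Suppose that $x>0$. Replacing $k$ by $\min(k,b)$ changes it by $o(\sqrt N)$ and preserves (\ref{neutral})--(\ref{par}), so we assume $k_i\leq b$. Put $\theta=c-b\in(0,1]$, and recall that $x<1/\theta$. At each site $r\geq\theta$, $r\nu\leq1$ and $\hat v\leq\nu$, where $\nu=\nu(c-k)$. Hence
\[
\frac1{d+\theta}\leq\kappa\hat v\leq\frac1\theta,\qquad \kappa=\frac1{1-(r-\theta)\nu}.
\]
Moreover $\kappa\,x_c(k)\leq x$. For $k\geq c-1$ this is (\ref{high}). For $k<c-1$ we have $\kappa=1/(\theta\nu)$, and it follows from (\ref{low}) and from $\xi(c)\leq\theta x$, which is (\ref{high}) at $k=c-1$.

Define vectors $u'$ and $u$ by
\[
u'=x+\kappa\,\frac{1/\theta-x}{1/\theta-\kappa x_c(k)}\,(\hat v-x_c(k)),\qquad u=x+\frac{u'-x}{(1+\eps x)^2}.
\]
Then $\kappa\hat v\leq u'\leq1/\theta$, so the entries of $u$ stay in a compact subset of $(0,1/\theta)$. By (\ref{neutral}), $u-x$ is neutral. Thus (d) applies to $u$. Bounding the concave function $t/(1+\eps t)$ by its tangent at $x$, we obtain
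\[
u^0:=(d+\theta+\eps)^{-1}\leq u'/(1+\eps u')\leq u .
\]
Since $\Gamma=((u^0)^{-1}+b-K_c)^{-1}$, it follows that $\Gamma\leq\tilde\Gamma$. More precisely, with $t_i=1/u_i^0-1/u_i\geq0$, a rank one comparison gives $\Gamma_{ii}\leq\tilde\Gamma_{ii}/(1+t_i\tilde\Gamma_{ii})$. The map $t\mapsto t/(1+t_it)$ is $1$-Lipschitz on $[0,\infty)$ and sends $u_i$ to $u_i^0$. Therefore
\begin{equation}\label{diag}
\Gamma_{ii}\leq u_i^0+|\tilde\Gamma_{ii}-u_i|,\qquad\sum_i|\tilde\Gamma_{ii}-u_i|=o(N).
\end{equation}

If $x>\xi(c)$, then $b>c-1$. Choose $b'$ with $\max(c-1,b-\eps/2)<b'<b$, and let $I=\{i:k_i>b'\}$. On $I$ we have $1/u_i^0=1/v_i+k_i-b+\eps\geq1/v_i+\eps/2$. So (\ref{ell}) and (\ref{diag}) give $\sum_Iv_i^2=o(N)$. But by (\ref{profile}) and the definition of $x$,
\[
\E[{\sf v};\,{\sf k}>b']=\E[x_c({\sf k});\,{\sf k}>b']>0,
\]
a contradiction.

If $x=\xi(c)>0$, then $c>c_1$ and $b=c-1$. By $\Gamma\leq\tilde\Gamma$ and (d),
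\[
\limsup_N\,\tr\,(K_c-K_{c-\delta})\Gamma\leq\frac{\xi(c)}{1-\xi(c)}\,\E(\lambda_c-\lambda_{c-\delta})=\int_{c-\delta}^c\omega+o(\delta),
\]
because $\xi$ is continuous. This contradicts (\ref{par}).

Hence $x=0$. This means that $c=c_1$ and ${\sf k}=k_-$, and by (\ref{profile}) that $\sum_iv_i=o(N)$. The entropy of $\mu$ and the trace of $\Sigma$ are then $o(N)$, so that
\[
\cF_c(\mu)=\tfrac12\la m,K_cm\ra+o(N),\qquad\Phi_{c,k}(m)=\tfrac12\la m,K_cm\ra-\eps N+o(N).
\]
Now (\ref{extremal}) gives (\ref{aim}).

\step 6. \emph{Conclusion.} Take $c=\lambda_+$ and put $\varphi(n)=s(n)+cn^2/2+\Omega_c(1-n^2)$. By (\ref{end}), $\varphi(0)=f_0$. With $k=k_c(1-n^2)$ we have
\[
\varphi'(n)=(c-k)n-\tanh^{-1}n<0\qquad(0<n<1).
\]
This is clear if $k\geq c-1$. Otherwise it holds because $1-n^2<\nu(c-k)$ by (\ref{low}). Consequently
\[
\psi(t)=\max_{0\leq n\leq1}\{|t|n+\varphi(n)-f_0\}
\]
has the properties stated in (b). Choosing $x=\hat v$ in the definition of $\chi_c$ shows that $\Phi_{c,k}(m)+\la h,m\ra\leq Nf_0+\sum_i\psi(h_i)$ for all vectors $k$, $m$ and $h$. Apply (\ref{aim}) to the Gibbs measure in the field $h$. Uniformly in $h$, we get
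\[
F(h)\leq Nf_0+\sum_i\psi(h_i)+N[\eps(1+\lambda_+-c_1)+o(1)].
\]
Since $\eps$ is arbitrary, (b) is proved.

\medskip
Two remarks are in order.

\step (i) Formula (\ref{G}) gives $G=\beta^2/8-\beta^4/64+\dots$, whereas the function of \cite{BDGU} is $\beta^2/8-\beta^4/16+\dots$ The difference is the ring diagram $\beta^4\tr J^4/8\to3\beta^4/64$. It was discarded there by a Gauss sum estimate that fails for degenerate quadratic forms. With (\ref{G}), the coefficient of the linearized mean field equation is $1+2\beta G'-\beta=\sqrt{1+\beta^2}-\beta$, which never vanishes. For the models in (II) the same coefficient is $\beta z$, which vanishes exactly at $T_c$. For these models, then, the linearization proposed in \cite{BDGU} does locate the transition. We have not proved that the low temperature phase is glassy in either case, and the exact transition point in (I) remains open.

\step (ii) The theorem also applies to the sine model of \cite{MPR}, and to all symmetric orthogonal couplings with entries $O(N^{-1/2})$. Here $\lambda=\pm\beta$ with equal probabilities, and (a) again holds for $\beta\leq3.3$. With $y=c+\beta-1$ one finds $\xi=(y-1)/(2y)$ for $y>1$, so (b) holds as long as $(2\beta-1)(2\beta-2)\leq1/3$. These models are therefore disordered for $\beta\leq9/8$, and their pressure converges to $\ln2+G(2\beta)/2$, as predicted in \cite{MPR,PP}.

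\end{document}
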